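\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\numberwithin{equation}{section}

\begin{document}
\title{Spectral rigidity of complex hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Perrone asks whether the complex hyperquadric $Q^n$, with its symmetric metric, is determined among compact K\"ahler manifolds by the spectrum of the Laplacian on $2$-forms. We prove that it is for all sufficiently large $n$ and for all odd primes $n$. The same holds for $p$-forms, for each positive even number $p$. The main step shows that, in large dimensions, $Q^n$ is the only Fano manifold with $b_2=1$ and $c_1^n=2n^n$ that carries a K\"ahler metric of normalized Calabi energy at most $1/2$.
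\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{section1}

Let $(M,g)$ be a compact connected Riemannian manifold. We write $\Spec^p(M,g)$ for the sequence of eigenvalues, with multiplicities, of the Laplacian $dd^*+d^*d$ on $p$-forms. Since Milnor's example \cite{Mi} it has been known that these sequences need not determine $(M,g)$. One therefore asks which distinguished manifolds they do determine.

In K\"ahler geometry this has been studied mostly for $\mathbb{C}P^n$ with the Fubini--Study metric. Tanno \cite{Ta} treated $p=0$ for $n\le6$, and Chen--Vanhecke \cite{CV} treated $p=2$ for $n\ne2,8$. P.~Li \cite{Li} settled the even degrees $2\le p\le 2n-2$ outside a sparse set of pairs $(p,n)$. Recently Liu--Xu \cite{LX} proved that any one spectrum $\Spec^p$ determines $\mathbb{C}P^n$ among compact K\"ahler manifolds.

The next model is the smooth hyperquadric $Q^n\subset\mathbb{C}P^{n+1}$, $n\ge3$, with its symmetric K\"ahler--Einstein metric $g_0$.

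\begin{question}\label{question}
Let $(M,J,g)$ be a compact K\"ahler manifold such that $\Spec^p(M,g)=\Spec^p(Q^n,g_0)$ for one given $p$. Must it be holomorphically isometric to $(Q^n,g_0)$?
\end{question}

Perrone \cite{Pe} put forward such a characterization for $p=2$ in 1989. As observed in \cite[\S2.3]{Li}, his argument rescales the metric after its spectrum has been fixed, and so it is not valid. To our knowledge the question has remained open.

The methods used for $\mathbb{C}P^n$ do not apply to $Q^n$. The hyperquadric has rank two, so its geodesic flow is not periodic. Its Bochner tensor is nonzero, and as a result the first three heat coefficients do not in general force $g$ to be Einstein. This prevents a direct use of the theorem of Li--Miao \cite{LM} that $Q^n$ and $\mathbb{C}P^1\times\mathbb{C}P^{n-1}$ are the only K-semistable Fano manifolds with $c_1^n=2n^n$.

Our main results are the following two theorems.

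\begin{theorem}\label{main1}
There is an integer $n_0$ with the following property. Let $n\ge n_0$, and let $p$ be even with $2\le p\le 2n-2$ and
\begin{equation}\label{range}
p(2n-p)<\frac{n(2n-1)}{3}.
\end{equation}
Then every compact K\"ahler manifold with $\Spec^p(M,g)=\Spec^p(Q^n,g_0)$ is holomorphically isometric to $(Q^n,g_0)$.
\end{theorem}

\begin{theorem}\label{main2}
If $n$ is an odd prime, the same conclusion holds for every even $p$ with $2\le p\le 2n-2$.
\end{theorem}

For fixed $p$, condition \eqref{range} holds once $n$ is large. Hence we obtain

\begin{corollary}
For $p=2$, and for every other positive even $p$, Question \ref{question} has an affirmative answer in all but finitely many dimensions.
\end{corollary}

The number $n_0$ comes from a limiting argument and we have not computed it. Thus the composite dimensions below $n_0$ are \emph{not} settled here, apart from the case in Remark \ref{eight}.

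Both theorems rest on a characterization of $Q^n$ in which neither an Einstein metric nor any stability is assumed. Let $g$ be a K\"ahler metric in the class $2\pi c_1$ of an $n$-dimensional Fano manifold. Let $S$ be half of its Riemannian scalar curvature, and let $\av{\cdot}$ denote the mean value over the manifold. Then $\av{S}=n$, and we call
$$V(g):=\av{(S-n)^2}$$
the \emph{normalized Calabi energy} of $g$.

\begin{theorem}\label{gap}
Let $X$ be an $n$-dimensional Fano manifold with $b_2(X)=1$ and $c_1^n[X]=2n^n$. Then $X$ is biholomorphic to $Q^n$ in each of the following cases:
\begin{enumerate}
\item $n$ is an odd prime;
\item $n\ge n_0$, and $V(g)\le 1/2$ for some K\"ahler metric $g$ in $2\pi c_1(X)$.
\end{enumerate}
\end{theorem}

The proof is organized by the anticanonical degree $d$ of the minimal rational curves of $X$. If $d$ and $n-d$ are both large, then $X$ is too unstable to carry a metric with $V\le1/2$. If one of them is bounded, then so is the Fano index, which divides both. The degrees of subsheaves of $T_X$ are then widely spaced, and we convert this into the bound $c_1^n<2n^n$.

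\subsection*{Outline of this paper}
Section \ref{section2} proves a volume estimate for Fano manifolds of Picard number one. Section \ref{section3} collects integral formulas and derives two algebraic consequences of a bound on $V$. The three theorems are proved in Section \ref{section4}. Two elementary numerical inequalities used along the way are verified in Section \ref{section5}.

\section{A volume estimate for Fano manifolds of Picard number one}\label{section2}

In this section $X$ is a Fano manifold of dimension $n\ge3$ with $b_2(X)=1$. We write $L=-K_X=rH$, where $H$ is the ample generator of $\operatorname{Pic}X$, and we put $k=n/r$.

\subsection{Background and statement of the estimate}
For a torsion-free sheaf $F$ we normalize the degree by
$$\deg F:=n\,\frac{c_1(F)\cdot L^{n-1}}{L^n}\in k\mathbb{Z},$$
so that $\deg T_X=n$. We have
\begin{equation}\label{proper}
\deg F<n\qquad\text{if } F\subset T_X \text{ and } 0<\rk F<n.
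\end{equation}
Indeed, if $a=\rk F$, then $F$ gives a nonzero section of $\Omega_X^{n-a}\otimes L\otimes(\det F)^{-1}$. When $\deg F\ge n$ this is impossible, by Akizuki--Nakano vanishing and the absence of holomorphic forms on $X$.

Let $h:[0,n]\to\mathbb{R}$ be the Harder--Narasimhan polygon of $T_X$, and put $\mu_i=h(i)-h(i-1)$. Then $\deg F\le h(\rk F)$ for all $F\subset T_X$. By \eqref{proper},
$$\mu_1\ge\dots\ge\mu_n>0,\qquad \sum_i\mu_i=n.$$
For $0\le l\le r$ let $a_l$ be the least integer with $h(a_l)\ge lk$. Thus $a_0=0$ and $a_r=n$. We call the sets $\{i:a_{l-1}<i\le a_l\}$ the \emph{blocks}.

Next fix a dominating family of rational curves on $X$ of minimal anticanonical degree $d$, and put
$$c:=n-d+1.$$
We use the following facts (\cite[II.3, IV.2]{Ko}, \cite[\S1]{Hw}). We have $2\le d\le n+1$. A general member $f:\mathbb{P}^1\to X$ of the family avoids any given closed algebraic subset of codimension two. It is \emph{standard}, which means that it is an immersion with
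\begin{equation}\label{standard}
f^*T_X\cong\OO(2)\oplus\OO(1)^{d-2}\oplus\OO^{c}.
\end{equation}
For a standard $f$, let $T^+$ be the fibre of $\OO(2)\oplus\OO(1)^{d-2}$ at $0$. The tangent directions at $f(0)$ of the small deformations of $f$ fixing $f(0)$ form a smooth germ of dimension $d-2$. Its projective tangent space at $[f'(0)]$ is $\mathbb{P}(T^+)$.

The two largest values of $d$ are understood.

\begin{theorem}[{\cite{CMS}, \cite[\S2.3]{LM}}]\label{larged}
If $d=n+1$, then $X\cong\mathbb{C}P^n$. If $d=n$, then $L^n\le2n^n$, with equality only if $X\cong Q^n$.
\end{theorem}

No stability is assumed in this theorem. From now on let $2\le d\le n-1$. For $I\subset\{1,\dots,n\}$ define
$$\Omega:=\{\alpha\in\mathbb{R}^n_{\ge0}:\alpha_1+\dots+\alpha_{d-1}\le d\},\qquad
\Omega_I:=\Big\{\alpha\in\Omega:\sum_{i\in I}\alpha_i\le d\Big\}.$$
Consider the following conditions on $w\in\mathbb{R}^n$:
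\begin{equation}\label{weights}
0<w_1<\min_{i\geq2}w_i,\qquad w_i<w_j<2w_i-w_1\quad(2\le i<d\le j\le n).
\end{equation}
We call $w$ \emph{admissible} if it is a limit of vectors satisfying \eqref{weights} and if $w_j>0$ for all $j>d$. We write $t_+=\max(t,0)$.

\begin{proposition}\label{key}
There are numbers $0\le y_1\le\dots\le y_n$, constant on each block, and a permutation $\sigma$ of $\{1,\dots,n\}$ with the following properties.
\begin{enumerate}
\item $\sum_{l=1}^r y_{a_l}\le r$ and $\sum_{i=1}^n\mu_iy_i\le n$.
\item $L^n\le(n+1)^n\,y_1\cdots y_n$.
\item For every admissible $w$ there is a set $I$, with $|I|=d-1$ and $d\in I$, such that for all $\tau\in\mathbb{R}$
\begin{equation}\label{keyineq}
\Big(\tau-\sum_iw_iy_{\sigma(i)}\Big)L^n\le n!\int_{\Omega_I}(\tau-w\cdot\alpha)_+\,d\alpha .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{remark}
Jets at a general point were combined with slopes of $T_X$ by Ran--Clemens \cite{RC}. Sharp bounds modelled on $\mathbb{C}P^n$ were recently obtained from the jet filtration by Datar--Seshadri \cite{DS} under a curvature assumption, and by Lyu--Zhang \cite{LZ} for semistable $T_X$. The weights $(0,1,\dots,1,2,\dots,2)$, which are admissible, come from the weighted blow-up of Li--Miao \cite{LM}. What we add is the use of Kempf's filtration. It allows us to test the jets against a flag that depends on the choice of a rational curve.
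\end{remark}

\subsection{Initial forms and their Kempf filtration}
Let $\mathbb{K}$ be an algebraic closure of $\mathbb{C}(X)$. Let $\xi\in X(\mathbb{K})$ be the generic point, and let $T$ be the tangent space of $X_{\mathbb{K}}$ at $\xi$. The subspaces of $T$ defined over $\mathbb{C}(X)$ correspond to the saturated subsheaves of $T_X$.

Fix a large integer $m$ and put $N=h^0(X,mL)$. Trivialize $L$ at the generic point. Let $U_j\subset\Sym^jT^*$ consist of the Taylor terms of degree $j$ of those sections of $mL$ over $\mathbb{K}$ that vanish to order at least $j$ at $\xi$. Then $\sum_j\dim U_j=N$. Let $P$ be a generator, defined over $\mathbb{C}(X)$, of the line
$$\bigotimes_j\det U_j\ \subset\ \mathbb{V}(T):=\bigotimes_j\Lambda^{\dim U_j}\Sym^jT^*.$$

Let $e=(e_1,\dots,e_n)$ be a basis of $T$, with dual coordinates $z_1,\dots,z_n$. The diagonal torus of $GL(T^*)$ acts on $z^\alpha$ with weight $\alpha$. Let $\Pi(e)\subset\mathbb{R}^n_{\ge0}$ be the convex hull of the weights occurring in $P$, divided by $mN$. All these weights have the same positive coordinate sum, so $P$ is unstable for $GL(T^*)$.

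In this situation Kempf's theorem on the existence, uniqueness and rationality of the optimal destabilizing flag \cite{Ke} gives a vector $x=(x_1\le\dots\le x_n)\in\mathbb{Q}^n_{\geq0}$ and a flag of subspaces $F_a\subset T$. There is one subspace, of dimension $a$, for each $a$ with $x_a<x_{a+1}$, and it is defined over $\mathbb{C}(X)$. Call a basis \emph{adapted} if $e_1,\dots,e_a$ span $F_a$ for each such $a$. Then
\begin{equation}\label{kempf}
\text{$x$ is the point of $\Pi(e)$ nearest to $0$, for every adapted basis $e$.}
\end{equation}
We also write $F_a$ for the corresponding saturated subsheaves of $T_X$.

\begin{lemma}\label{degree}
We have
$$nx_1+\sum_{a:\,x_a<x_{a+1}}(x_{a+1}-x_a)(n-\deg F_a)\le n.$$
\end{lemma}

\begin{proof}
We follow the method of Ramanan--Ramanathan \cite{RR}. Let $G_1,\dots,G_s$ be the successive quotients of the filtration of $T_X$ by the $F_a$, and let $t_1<\dots<t_s$ be the corresponding values of the $x_i$. By summation by parts, the claim is that $\sum_it_i\deg G_i\le n$.

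Filter the trivial bundle $H^0(X,mL)\otimes\OO_X$ by the kernels of its maps to the jet bundles of $mL$. The $j$-th graded piece is a subsheaf of $\Sym^j\Omega^1_X\otimes L^m$ with generic fibre $U_j$. The product of the determinants of these pieces is trivial. Hence, after scaling, $P$ is a section of $\mathbb{V}(T_X)\otimes L^{mN}$ on an open set $X^\circ$ whose complement has codimension at least two. We may assume that the $G_i$ are locally free on $X^\circ$.

The $F_a$ induce a filtration of $\mathbb{V}(T_X)$ by the scalar product of the weights with $x$. By \eqref{kempf}, $P$ lies in the step where this product is at least $mN|x|^2$. Its image in the corresponding graded piece is a section $P_0$ of $\mathbb{V}(\bigoplus G_i)\otimes L^{mN}$ on $X^\circ$.

A graded basis of $\bigoplus G_i$ at $\xi$ lifts to an adapted basis $e$. The normalized weight polytope of $P_0$ in this basis is the face of $\Pi(e)$ on which the product with $x$ equals $|x|^2$. This face contains $x$. Choose a positive integer $q$ such that all $qmNt_i$ are integers, and let $\chi=\prod_i\det_i^{\,qmNt_i}$, a character of $\prod_iGL(G_i^*)$. By the Hilbert--Mumford criterion, $P_0^{\otimes q}$ is semistable at $\xi$ in the representation $\mathbb{V}^{\otimes q}\otimes\chi^{-1}$.

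So some invariant homogeneous polynomial of degree $b>0$, which we may take with complex coefficients, does not vanish on $P_0^{\otimes q}$. Its value is a nonzero section on $X^\circ$ of
$$L^{bqmN}\otimes\bigotimes_i(\det G_i)^{-bqmNt_i}.$$
This section extends to $X$, so the line bundle has nonnegative degree.
\end{proof}

Define $y^{(m)}_i=x_{a_l}$ for $a_{l-1}<i\le a_l$. Then $x_i\le y_i^{(m)}$ for all $i$. Since $\deg F_a$ is a multiple of $k$ and is at most $h(a)$, we have
$$n-\deg F_a\ge k\cdot\#\{l\geq1:a_l>a\}.$$
Lemma \ref{degree} therefore gives
\begin{equation}\label{y1}
k\sum_{l=1}^rx_{a_l}\le n.
\end{equation}
As $h(a_l)\ge lk$, summation by parts also gives
\begin{equation}\label{y2}
\sum_i\mu_iy_i^{(m)}=nx_{a_1}+\sum_{l=1}^{r-1}(x_{a_{l+1}}-x_{a_l})\big(n-h(a_l)\big)\le k\sum_{l=1}^rx_{a_l}\le n.
\end{equation}

\subsection{Minimal rational curves and lowest monomials}
Let $\mathcal{C}\subset\mathbb{P}(T)$ be the Zariski closure of the set of tangent directions at $\xi$ of standard members of our family. It has pure dimension $d-2$. The next lemma is a form of the multiplicity estimate along free curves used by Nadel \cite{Na}.

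\begin{lemma}\label{mult}
Every form in $U_j$ has multiplicity at least $j-md$ at each point of $\mathcal{C}$.
\end{lemma}

\begin{proof}
Let $s$ be a section of $mL$ of order $j$ at $\xi$, and let $f$ be a standard curve with $f(0)=\xi$. Let $i$ be the order of $s$ at a general point of the curve. The derivatives of $s$ of order $i$ define a nonzero section of $f^*(\Sym^i\Omega^1\otimes L^m)$, which vanishes to order at least $j-i$ at $0$. By \eqref{standard} all summands of this bundle have degree at most $md$. Hence $i\ge j-md$.

Thus every partial derivative of $s$ of order less than $j-md$ vanishes along the curve. The same derivative of the initial form of $s$ then vanishes at $f'(0)$.
\end{proof}

Fix one standard curve through $\xi$, with tangent vector $v\in T^+\subset T$. There is a point $[v']\in\mathcal{C}$ with $v'\notin T^+$. Otherwise the linear span of $\mathcal{C}$, which is defined over $\mathbb{C}(X)$, would have dimension $d-1$. It would define a subsheaf of $T_X$ restricting to $\OO(2)\oplus\OO(1)^{d-2}$ on a general member of the family. That subsheaf would have determinant $L$, contrary to \eqref{proper}.

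Any two flags in a vector space are split by a common basis. So we may renumber a suitable adapted basis, by a permutation $\sigma$, in such a way that
\begin{equation}\label{basis}
\mathbb{K}e_1=\mathbb{K}v,\qquad \bigoplus_{i<d}\mathbb{K}e_i=T^+,\qquad \bigoplus_{i\le d}\mathbb{K}e_i=T^++\mathbb{K}v'.
\end{equation}
In this numbering \eqref{kempf} gives $(x_{\sigma(1)},\dots,x_{\sigma(n)})\in\Pi(e)$.

Let $w\in\mathbb{R}^n_{>0}$ have rationally independent entries. The \emph{lowest monomial} of a nonzero form is the monomial $z^\alpha$ occurring in it for which $w\cdot\alpha$ is least. Let $\Gamma$ be the set of exponents of lowest monomials of nonzero elements of the spaces $U_j$. By Gaussian elimination $|\Gamma|=N$, and $\sum_{\alpha\in\Gamma}\alpha$ is the weight of $P$ on which $w$ is least. Consequently
\begin{equation}\label{mean}
\frac1{mN}\sum_{\alpha\in\Gamma}w\cdot\alpha\le\sum_iw_ix_{\sigma(i)}\le\sum_iw_iy^{(m)}_{\sigma(i)}.
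\end{equation}

\begin{lemma}\label{support}
If $w$ also satisfies \eqref{weights}, then $\Gamma\subset m\Omega_I$ for some $I$ with $|I|=d-1$ and $d\in I$.
\end{lemma}

\begin{proof}
We identify $\mathbb{K}$ with $\mathbb{C}$ as an abstract field. Let $z^\alpha$ be the lowest monomial of $\psi\in U_j$, so that $\sum_i\alpha_i=j$.

In the chart $z_1=1$ give $z_i$ the positive weight $w_i-w_1$. The set $\mathcal{C}$ contains a smooth germ through $[v]$ with equations
$$z_l=\varphi_l(z_2,\dots,z_{d-1})\qquad(d\le l\le n),$$
where each $\varphi_l$ vanishes to second order. By \eqref{weights}, the lowest monomial of $z_l-\varphi_l$ is $z_l$. Expand $\psi$ as a power series in $z_2,\dots,z_{d-1}$ and the $z_l-\varphi_l$. By Lemma \ref{mult}, each term has degree at least $j-md$ in the latter variables. Hence $\sum_{l\ge d}\alpha_l\ge j-md$, which says that $\alpha\in m\Omega$.

Now let $Z$ be a component of $\mathcal{C}$ containing $[v']$, and put $\gamma_t=\operatorname{diag}(t^{-w_i})$ for real $t>0$. As $t\to0$, the Chow form of $\gamma_tZ$ converges projectively to a single weight component. So $\gamma_tZ$ converges to a torus-invariant cycle, which is supported on coordinate subspaces of dimension $d-2$. By \eqref{weights} and \eqref{basis}, $\gamma_t[v']\to[e_d]$. Thus one of these subspaces is spanned by a set $\{e_i:i\in I\}$ with $|I|=d-1$ and $d\in I$. This set does not depend on $\psi$.

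The forms $t^{-w\cdot\alpha}\,\psi\circ\gamma_t^{-1}$ have multiplicity at least $j-md$ along $\gamma_tZ$, and they converge to a nonzero multiple of $z^\alpha$. So $z^\alpha$ has multiplicity at least $j-md$ along that coordinate subspace. This means that $\sum_{i\in I}\alpha_i\le md$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
By \eqref{y1} the vectors $y^{(m)}$ are bounded. Choose a sequence $m\to\infty$ along which $\sigma$ is constant and $y^{(m)}$ converges to some $y$. Part (1) follows from \eqref{y1} and \eqref{y2}.

For $w$ as in \eqref{mean} we have
\begin{equation}\label{riemann}
\tau-\sum_iw_iy^{(m)}_{\sigma(i)}\le\frac1N\sum_{\alpha\in\Gamma}\Big(\tau-\frac{w\cdot\alpha}m\Big)_+,\qquad N=\frac{L^n}{n!}m^n+o(m^n).
\end{equation}
Suppose that $w$ satisfies \eqref{weights}. Pass to a subsequence on which the set $I$ of Lemma \ref{support} is constant, and enlarge the sum to all lattice points of $m\Omega_I$. In the limit we get \eqref{keyineq}.

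An arbitrary admissible $w$ is a limit of such vectors, and we may assume that they share the same $I$. The integrals converge, because $\alpha_1,\dots,\alpha_d$ are bounded on $\Omega_I$ and $w_j>0$ for $j>d$. This proves (3).

Without Lemma \ref{support}, the same argument gives \eqref{keyineq} for all $w\in\mathbb{R}^n_{>0}$, with $\mathbb{R}^n_{\ge0}$ in place of $\Omega_I$. Taking $w_i=(y_{\sigma(i)}+\varepsilon)^{-1}$ and $\tau=n+1$, we find $L^n\le(n+1)^n\prod_i(y_i+\varepsilon)$. Letting $\varepsilon\to0$ proves (2).\qed

\section{Preliminaries on the Calabi energy}\label{section3}

We keep the notation of Section \ref{section2}, and let $g$ be a K\"ahler metric in $2\pi c_1(X)$.

\subsection{Integral formulas and slopes of the tangent bundle}
In a unitary frame put $|R|^2=\sum|R_{i\bar jk\bar l}|^2$. Let $\rho=(R_{i\bar j})$ be the Ricci endomorphism of $T_X$, so that $S=\tr\rho$. The Riemannian squared norms of the curvature and Ricci tensors are $4|R|^2$ and $2|\rho|^2$ (see \cite[\S3]{Li}). Apte's Chern--Weil formulas \cite{Ap} read
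$$\av{S^2-|\rho|^2}=n(n-1),\qquad
\av{|\rho|^2-|R|^2}=\gamma(X):=n(n-1)\frac{(c_1^2-2c_2)c_1^{n-2}[X]}{c_1^n[X]}.$$
Writing $V=V(g)$, we deduce
\begin{equation}\label{apte}
\av{S^2}=n^2+V,\quad \av{|\rho|^2}=n+V,\quad \av{|R|^2}=n+V-\gamma(X),\quad \av{|\rho-\mathrm{Id}|^2}=V.
\end{equation}

The following is the Atiyah--Bott inequality \cite{AB} in our setting.

\begin{lemma}\label{AB}
$\sum_i(\mu_i-1)^2\le V$.
\end{lemma}

\begin{proof}
Let $0=E_0\subset E_1\subset\dots\subset E_s=T_X$ be the Harder--Narasimhan filtration, with slopes $\nu_1>\dots>\nu_s$. Let $\pi_j$ be the orthogonal projection onto $E_j$, defined almost everywhere. The Chern--Weil formula for subsheaves \cite[V.8]{Kob} gives $\deg E_j\le\av{\tr(\pi_j\rho)}$, with equality for $j=s$. Put $\Psi=\sum_j(\nu_j-1)(\pi_j-\pi_{j-1})$. Then
$$\av{\tr\Psi(\rho-\mathrm{Id})}\ge\sum_{j<s}(\nu_j-\nu_{j+1})(\deg E_j-\rk E_j)=\sum_i(\mu_i-1)^2=|\Psi|^2.$$
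Now apply the Cauchy--Schwarz inequality and \eqref{apte}.
\end{proof}

\subsection{Divisors over a manifold of small Calabi energy}
Let $E$ be a prime divisor over $X$, with log discrepancy $A_X(E)$. Let $u_E$ be a real random variable whose law is given by
$$\PP\big(u_E+A_X(E)\ge t\big)=\frac{\operatorname{vol}(L-tE)}{L^n}\qquad(t\ge0).$$
Up to translation, this law is the image of the uniform measure on an Okounkov body under the first coordinate \cite[\S4]{LaM}. In particular it has a log-concave density. We need two known results.

\smallskip
\noindent(a) Call $E$ \emph{special} if it arises from a nontrivial special test configuration of $X$. Up to one common positive scale, the Donaldson--Futaki invariant of that configuration is $-\EE u_E$, and its $L^2$-norm is the standard deviation of $u_E$ (\cite{Fu}, \cite{BHJ}). Donaldson's lower bound for the Calabi energy \cite{Do} therefore says, in our normalization, that
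\begin{equation}\label{donaldson}
\EE u_E\le\sqrt{V\cdot\operatorname{Var}u_E}\qquad\text{for special }E.
\end{equation}

\noindent(b) By Han--Li \cite{HL}, the infimum of $\EE e^{-\theta u_E}$ over all $E$ and all $\theta\ge0$ is unchanged if $E$ is restricted to special divisors. (The value $1$ of the trivial valuation is always included. In their notation, $\log\EE e^{-\theta u_E}=\tilde\beta(\theta\operatorname{ord}_E)$.)

\begin{lemma}\label{laplace}
There is an absolute constant $\varepsilon_0>0$ such that, if $V\le1/2$, then $\EE e^{-\theta u_E}\ge\varepsilon_0$ for all $E$ and all $\theta\ge0$.
\end{lemma}

\begin{proof}
We have $\EE e^{-\theta u}\ge\PP(u\le0)$. By (b) and \eqref{donaldson}, it is thus enough to bound $\PP(U\le-1/\sqrt2)$ from below for log-concave $U$ with mean $0$ and variance $1$.

Such laws have uniformly exponential tails and form a weakly compact set. If there were no positive lower bound, then for one of them $Y=U+1/\sqrt2$ would be nonnegative. A nonnegative log-concave variable satisfies $\EE Y^2\le2(\EE Y)^2$ \cite{BMP}. Here this would read $3/2\le1$.
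\end{proof}

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{gap}}\label{section4}

For $3\le d\le n-1$ put
$$w^*:=(0,\underbrace{1,\dots,1}_{d-2},\underbrace{2,\dots,2}_{c}),\qquad A:=\sum_iw^*_i=n+c-1.$$
The vector $w^*$ is admissible. Define
\begin{align*}
B_d&:=e^{-d/2}\int_{\substack{\alpha_1,\dots,\alpha_{d-1}\ge0\\ \alpha_1+\dots+\alpha_{d-1}\le d}}e^{-(\alpha_2+\dots+\alpha_{d-1})/2}\,d\alpha_1\cdots d\alpha_{d-1},\\
\Phi(n,d)&:=n!\int_\Omega(A+2-w^*\cdot\alpha)_+\,d\alpha .
\end{align*}
The next two propositions are proved in Section \ref{section5}.

\begin{proposition}\label{num1}
We have $B_3<0.6455$, $B_4<0.5862$, and $(d+3)B_d^2\le2.6$ for all $d\ge3$.
\end{proposition}

\begin{proposition}\label{num2}
There is a constant $\kappa<4$ such that $\Phi(n,d)\le\kappa n^n$ whenever $3\le d\le n-1$.
\end{proposition}

We first show that a manifold of small energy has $d$ close to one end of its range.

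\begin{lemma}\label{middle}
There is an absolute constant $D$ with the following property. If $X$ is as in Section \ref{section2}, $L^n=2n^n$ and $V(g)\le1/2$ for some $g$, then $\min(d,c)\le D$.
\end{lemma}

\begin{proof}
We may assume that $3\le d\le n-1$. We use the divisor $E$ of Li--Miao \cite{LM}, whose construction we recall. On the formal neighbourhood of a standard curve $f$, let $\mathcal{I}$ be the ideal of $\mathbb{P}^1$. Then $\mathcal{I}/\mathcal{I}^2=\OO(-1)^{d-2}\oplus\OO^c$. Let $\mathcal{J}\subset\mathcal{I}$ be the preimage of $\OO^c$, and put $\mathcal{I}_j=\sum_{a+2b\ge j}\mathcal{I}^a\mathcal{J}^b$.

Locally the $\mathcal{I}_j$ are the monomial ideals for the weights $1$ ($d-2$ times) and $2$ ($c$ times) on the normal coordinates. They define a divisor $E$ over $X$ with $A_X(E)=A$. The bundle $\mathcal{I}_j/\mathcal{I}_{j+1}$ has a filtration with quotients $\Sym^a(\OO(-1)^{d-2})\otimes\Sym^b(\OO^c)$, where $a+2b=j$.

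It follows that the $j$-th graded piece of $H^0(X,mL)$ for $\operatorname{ord}_E$ has dimension at most the number of lattice points $\alpha\in m\Omega$ with $w^*\cdot\alpha=j$. Letting $m\to\infty$, we see that the law of $u_E$ is dominated by the image of the measure $\frac{n!}{2n^n}\,d\alpha$ on $\Omega$ under $\alpha\mapsto w^*\cdot\alpha-A$.

The measure $e^{-(w^*\cdot\alpha-A)/2}d\alpha$ on $\Omega$ has mass $e^nB_d$. After normalizing it, $\alpha_d+\dots+\alpha_n$ is independent of $\alpha_1,\dots,\alpha_{d-1}$ and has density
$$\frac{t^{c-1}e^{-t}}{(c-1)!}\le\frac1{\sqrt{2\pi(c-1)}}.$$
Use Proposition \ref{num1}, the bound $n!\le e\sqrt n\,(n/e)^n$ and the relation $n=d+c-1$. They show that the density of $u_E$ at $t$ is at most
$$\frac{n!}{2n^n}\cdot\frac{e^nB_d}{2\sqrt{2\pi(c-1)}}\,e^{t/2}\le\varepsilon e^{t/2},\qquad\varepsilon:=\Big(\frac1d+\frac1{c-1}\Big)^{1/2}.$$
Thus $\EE e^{-u_E/4}\le4\varepsilon e^{t/4}+e^{-t/4}$ for every real $t$. The minimum of the right side is $4\sqrt\varepsilon$. Lemma \ref{laplace} gives $4\sqrt\varepsilon\ge\varepsilon_0$, which bounds $\min(d,c)$.
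\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By Theorem \ref{larged}, and since $(n+1)^n\ne2n^n$, it suffices to exclude $2\le d\le n-1$. Comparing prime factorizations in $r^nH^n=2n^n$ shows that $r$ divides $n$. It also divides $d$. Hence
\begin{equation}\label{index}
r\mid\gcd(d,c-1)=\gcd(d,n).
\end{equation}

\smallskip
(1) If $n$ is prime, then $r=1$. So all $y_i\le1$ by Proposition \ref{key}(1). If $d\ge3$, then \eqref{keyineq} with $w=w^*$ and $\tau=A+2$ gives $4n^n\le\Phi(n,d)$. This contradicts Proposition \ref{num2}. If $d=2$, then $I=\{2\}$, and the choice $w=(0,0,1,\dots,1)$, $\tau=n-1$ gives $2n^n\le4n(n-1)^{n-1}$. This is false for $n\ge3$.

\smallskip
(2) Suppose that there is a sequence of counterexamples with $n\to\infty$. By Lemma \ref{middle} we may assume that $c$ or $d$ is constant along it. By \eqref{index}, $r$ is then bounded, so $k\to\infty$.

By Lemma \ref{AB}, all $\mu_i\le2$. Each Harder--Narasimhan quotient has degree at least $k$, hence rank at least $k/2$. Lemma \ref{AB} now gives $(\mu_i-1)^2\le1/k$, so $\mu_i\to1$ uniformly in $i$. Put $\phi(t)=t-1-\log t\geq0$. Since $\sum\mu_i=n$ and $\sum(\mu_i-1)^2\le1/2$, we get
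\begin{equation}\label{loss}
-\sum_i\log\mu_i=\sum_i\phi(\mu_i)\le\frac14+o(1).
\end{equation}

Proposition \ref{key}(2) gives $\prod y_i\ge2/e$. Together with $\sum\mu_iy_i\le n$ and \eqref{loss}, this shows that $\sum_i\phi(\mu_iy_i)$ is bounded. Each block has at least $k/2-1$ elements, and $y$ is constant on it. Therefore
\begin{equation}\label{yone}
\max_i|y_i-1|\to0.
\end{equation}

\smallskip
\noindent\textbf{Case 1: $c$ is constant.} Let $F\subset T_X$ have rank $a$. Restricting $\det F\to\Lambda^aT_X$ to a general standard curve gives $\deg F\le(a+1)n/d$. So $h(a)-a\le nc/d$, which is bounded. By \eqref{yone},
$$\sum_iy_i-\sum_i\mu_iy_i=\sum_{a=1}^{n-1}(y_{a+1}-y_a)\big(h(a)-a\big)\le\frac{nc}{d}(y_n-y_1)\to0 .$$
It follows that
$$\sum_iw_i^*y_{\sigma(i)}=\sum_iy_i-y_{\sigma(1)}+\sum_{j\ge d}y_{\sigma(j)}\le A+o(1).$$
Then \eqref{keyineq} with $\tau=A+2$ gives $(4-o(1))n^n\le\Phi(n,d)$. This contradicts Proposition \ref{num2}.

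\smallskip
\noindent\textbf{Case 2: $d$ is constant.} Define $w$ and $\beta$ by
$$\begin{array}{lll}
w=(0,0,\mu_{\sigma(3)},\dots,\mu_{\sigma(n)}),&\beta=2,&\text{if }d=2,\\[4pt]
w=(0,\tfrac{\mu_1}2,\dots,\tfrac{\mu_1}2,\mu_{\sigma(d)},\dots,\mu_{\sigma(n)}),\quad&\beta=d/2,\quad&\text{if }d\ge3.
\end{array}$$
For large $n$ the vector $w$ is admissible. By Proposition \ref{key}(1) and \eqref{yone},
$$\sum_iw_iy_{\sigma(i)}\le n-\beta+o(1).$$
Apply \eqref{keyineq} with $\tau=n+1-\beta$. After renumbering the indices greater than $d$ and passing to a subsequence, we may assume that $I$ is fixed and that $I\cup\{1,\dots,d-1\}=\{1,\dots,q\}$. Then $\Omega_I=\Delta\times\mathbb{R}^{n-q}_{\ge0}$ for a fixed compact polytope $\Delta\subset\mathbb{R}^q$. Integrating over the second factor gives
$$(2-o(1))\,n^n\le\frac{n!}{(n-q+1)!}\prod_{j>q}\mu_{\sigma(j)}^{-1}\int_\Delta\Big(n+1-\beta-\sum_{i\le q}w_i\alpha_i\Big)_+^{n-q+1}d\alpha .$$
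Divide by $n^n$, let $n\to\infty$ and use \eqref{loss}. If $w^\infty$ denotes the limit of $(w_1,\dots,w_q)$, we obtain
\begin{equation}\label{limit}
2\le e^{5/4-\beta}\int_\Delta e^{-w^\infty\cdot\alpha}\,d\alpha .
\end{equation}

For $d=2$ the right side is $4e^{-3/4}<1.9$, a contradiction.

Let $d\ge3$. Consider the probability measure with density proportional to $e^{-w^\infty\cdot\alpha}$ on $\{\alpha\in\mathbb{R}^q_{\ge0}:\sum_{i<d}\alpha_i\le d\}$. Then \eqref{limit} reads
\begin{equation}\label{limit2}
2\le e^{5/4}B_d\,(1-\eta),\qquad\eta:=\PP\Big(\sum_{i\in I}\alpha_i>d\Big).
\end{equation}
For $d\ge5$ this is false, since $e^{5/4}\sqrt{2.6/8}<2$.

For $d=3,4$ choose $i\in I\setminus\{d\}$. The variables $\alpha_j$ with $j\ge d$ are standard exponentials, independent of each other and of the rest. So $\eta\ge(d+1)e^{-d}$ if $i>d$, and $\eta\ge e^{-d}\,\EE e^{\alpha_i}$ if $i<d$. In the latter case $\EE e^{\alpha_i}\ge\EE e^{\alpha_2}$. This is an equality for $i\ge2$. For $i=1$ it follows by exchanging $\alpha_1$ and $\alpha_2$, because
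$$(e^{\alpha_1}-e^{\alpha_2})(e^{-\alpha_2/2}-e^{-\alpha_1/2})\ge0.$$
Direct integration gives
$$\EE e^{\alpha_2}=\frac{4e^{3/2}-10}{2+4e^{-3/2}}>2.7\quad(d=3),\qquad
\EE e^{\alpha_2}\ge1+\EE\alpha_2=\frac{11-e^2}2>1.8\quad(d=4).$$
Hence $\eta>0.13$ for $d=3$ and $\eta>0.03$ for $d=4$. By Proposition \ref{num1}, the right side of \eqref{limit2} is less than $1.97$ and $1.99$ respectively. This contradiction completes the proof.
\end{proof}

We now return to the spectrum.

\begin{proof}[Proofs of Theorems \ref{main1} and \ref{main2}]
Multiply $g$ and $g_0$ by the same constant, so that $\operatorname{Ric}(g_0)=g_0$. By Weyl's law $M$ has complex dimension $n$. Put
$$C_0=\binom{2n}p,\qquad C_1=\binom{2n-2}{p-1},\qquad C_2=\binom{2n-4}{p-2}.$$
By Patodi's formulas for the first three heat coefficients \cite{Pa}, $\Spec^p$ determines the volume and the two numbers
\begin{equation}\label{heat}
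\Big(\frac{C_0}6-C_1\Big)\av{S},\qquad\av{4\lambda_1|R|^2+2\lambda_2|\rho|^2+4\lambda_3S^2},
\end{equation}
where
$$\lambda_1=\frac{C_0}{180}-\frac{C_1}{12}+\frac{C_2}2,\quad
\lambda_2=-\frac{C_0}{180}+\frac{C_1}2-2C_2,\quad
\lambda_3=\frac{C_0}{72}-\frac{C_1}6+\frac{C_2}2 .$$

The equality $C_0=6C_1$ is equivalent to $3(n-p)^2=n(n+1)$. Condition \eqref{range} excludes it. For prime $n$ it forces $n=3$ and $p\in\{1,5\}$. So under the hypotheses of either theorem $\av S=n$.

In both theorems $p\ne n$. The multiplicity of the eigenvalue $0$ thus gives $b_p(M)=b_p(Q^n)=1$. As in \cite[\S4]{Li}, the hard Lefschetz theorem yields $b_2(M)=1$. Hence $c_1(M)$ is a multiple of the K\"ahler class, and $\av S=n$ shows that this class is $2\pi c_1(M)$. So $M$ is Fano, and equality of the volumes gives $c_1^n[M]=2n^n$.

Now insert \eqref{apte} into the second number in \eqref{heat}, for both $M$ and $Q^n$. Since $\lambda_1+\lambda_2/2+\lambda_3=C_0/60$ (compare \cite{LX}), we find
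\begin{equation}\label{identity}
\frac{C_0}{60}\,V(g)=\lambda_1\big(\gamma(M)-\gamma(Q^n)\big).
\end{equation}

We claim that $V(g)\le1/2$ under \eqref{range}. We have $\gamma(Q^n)=(n-1)(n-2)/n$. The scalar part of the curvature tensor gives $|R|^2\ge2S^2/(n(n+1))$, so $\av{|R|^2}\ge2n/(n+1)$. By \eqref{apte},
$$\gamma(M)-\gamma(Q^n)\le V(g)+1-\frac2{n(n+1)}.$$
It is shown in \cite[\S\S4--5]{Li} that $\lambda_1\ge0$ for even $p$ with $2\le p\le2n-2$. Moreover \eqref{range} gives
$$\frac{C_2}{C_1}=\frac{p(2n-p)-2n+1}{(2n-2)(2n-3)}\le\frac16,$$
and so $\lambda_1\le C_0/180$. Then \eqref{identity} yields $3V(g)\le V(g)+1$, which is the claim.

Theorem \ref{gap} now applies in both cases, and $M$ is biholomorphic to $Q^n$. In particular $\gamma(M)=\gamma(Q^n)$, so $V(g)=0$ by \eqref{identity}. By \eqref{apte} this means that $\operatorname{Ric}(g)=g$. The uniqueness theorem of Bando--Mabuchi \cite{BM} shows that $g$ and $g_0$ differ by a biholomorphism.
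\end{proof}

\begin{remark}\label{eight}
For $(p,n)=(2,8)$ we have $C_0\neq6C_1$ and $\lambda_1=0$. Then \eqref{identity} shows at once that $g$ is Einstein, and the theorem of Li--Miao quoted in Section \ref{section1} answers Question \ref{question} in this case too.
\end{remark}

\section{Appendix}\label{section5}

Put $t=d-(\alpha_2+\dots+\alpha_{d-1})$, and let $\nu$ be the measure on $[0,d]$ with density $t(d-t)^{d-3}/(d-3)!$. Integrating out the other variables gives
\begin{equation}\label{oned}
B_d=e^{-d}\int e^{t/2}\,d\nu,\qquad\Phi(n,d)=\frac{n!}{2^c(c+1)!}\int(2c+t)^{c+1}\,d\nu .
\end{equation}
The moments of $\nu$ are
\begin{equation}\label{moments}
\int t^j\,d\nu=\frac{(j+1)!\,d^{\,d-1+j}}{(d-1+j)!}.
\end{equation}

\subsection{Proof of Proposition \ref{num1}}
Integration by parts gives
$$B_d=2^{d-1}e^{-d/2}\Big(2-\frac d2+e^{-d/2}\sum_{i=0}^{d-3}(d-2-i)\frac{(d/2)^i}{i!}\Big).$$
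For $d=3,4,\dots,8$ these numbers are less than
$$0.6455,\quad0.5862,\quad0.543,\quad0.509,\quad0.482,\quad0.459$$
respectively. This proves the assertions for $d\le8$.

Let $d\ge9$ and put $s=d/(d+3)\in[3/4,1)$. Expanding the exponential in \eqref{oned} and using \eqref{moments}, we get
\begin{align*}
B_d&=e^{-d}\sum_{j\ge0}\frac{j+1}{2^j}\cdot\frac{d^{\,d-1+j}}{(d-1+j)!}\\
&\le\frac{e^{-d}d^d}{d!}\Big(2+\frac34\cdot\frac d{d+1}+\frac12\cdot\frac d{d+3}+\frac34\cdot\frac d{d+6}\Big).
\end{align*}
For $d\ge9$ we have $\frac d{d+1}+\frac d{d+6}\le2s$. So $B_d\le(2+2s)/\sqrt{2\pi d}$ by Stirling's inequality, and
$$(d+3)B_d^2\le\frac{(2+2s)^2}{2\pi s}\le\frac{49}{6\pi}<2.6 .$$
This proves the proposition.\qed

\subsection{Proof of Proposition \ref{num2}}
We have $(2c+t)^{c+1}\le(2c+2)^{c+1}e^{(t-2)/2}$, and the sequence $j!\,e^jj^{-j-1/2}$ is decreasing. Hence \eqref{oned} gives
\begin{equation}\label{general}
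\Phi(n,d)\le\frac{2\,n!\,(c+1)^{c+1}}{(c+1)!}\,e^{d-1}B_d\le2e\,B_d\sqrt{\frac n{c+1}}\;n^n .
\end{equation}

\noindent\textbf{Case 1: $c\ge4$.} Here $n/(c+1)\le(d+3)/5$. By \eqref{general} and Proposition \ref{num1}, $\Phi/n^n\le2e\sqrt{0.52}<3.93$.

\smallskip
\noindent\textbf{Case 2: $c=3$.} Here $n=d+2$. For $d=3,4$, the bounds on $B_3$ and $B_4$ and \eqref{general} give $\Phi/n^n<3.93$. For $d\ge5$, \eqref{oned} and \eqref{moments} give
$$\Phi=\frac{d^d}{192}\Big(3024\,n(n-1)+1296\,nd+576\,d^2+\frac{120\,d^3}{n+1}\Big)\le\frac{n\,d^{\,d+1}}{192}\Big(5016+\frac{3024}d\Big).$$
Since $d^{\,d+1}=(n-2)^{n-1}\le e^{-2}n^{n-1}$, we get $\Phi/n^n<3.97$.

\smallskip
\noindent\textbf{Case 3: $c=2$.} Here $n=d+1\ge4$, and \eqref{oned} and \eqref{moments} give
\begin{equation}\label{ctwo}
\frac{\Phi}{4n^n}=\Big(\frac83-\frac3{2n}+\frac1{n(n+1)}\Big)\Big(1+\frac1d\Big)^{-d}.
\end{equation}
The first four terms of the binomial expansion show that $(1+\frac1d)^d\ge\frac83-\frac1d+\frac1{3d^2}$. This lower bound exceeds the first factor in \eqref{ctwo} by
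$$\frac{n^2-4n-1}{2n(n^2-1)}+\frac1{3(n-1)^2},$$
which is positive for $n\ge4$. So \eqref{ctwo} is less than $1$ for every $n\geq4$. It tends to $8/(3e)<1$, so its supremum is also less than $1$.\qed

\end{document}
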